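\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Formation of the central hole in a rapidly rotating Bose-Einstein condensate beyond the Thomas-Fermi approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A two-dimensional condensate in a harmonic plus quartic trap opens a central hole at a critical angular velocity $\Omega_h$. The Thomas-Fermi estimate is $\Omega_h^2-1=(12g\lambda^2/\pi)^{1/3}$, where $g$ is the coupling and $\lambda$ the quartic admixture. Here $\Omega_h$ is studied rigorously for the ground state of the full Gross-Pitaevskii functional. Explicit upper and lower bounds are obtained for every $g$ and $\lambda$. For large $g$, and uniformly in $\lambda$, the exact threshold follows from replacing $g$ by $\beta g$. The factor $\beta$ is fixed by the equation of state of the uniform vortex array, and it decreases from the Abrikosov constant to 1 as the vortex cores shrink. In this limit the true value of $\Omega_h^2-1$ exceeds the Thomas-Fermi value by at most 5.1\%. At fixed $\lambda$, the shift of $\Omega_h$ is found through the orders $g^{-1/3}\ln g$ and $g^{-1/3}$. No assumption is made about the arrangement of the vortices.
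\end{abstract}

\maketitle

\section{Introduction}

Rotating Bose-Einstein condensates can hold large vortex arrays~\cite{Madi00,Abo01}, and the fastest of them come close to the lowest Landau level~\cite{Schw04}. In a harmonic trap the angular velocity $\Omega$ has to stay below the trap frequency. A quartic term removes this restriction~\cite{Fett01}, and such a trap has been realized in the laboratory~\cite{Bret04}. The centrifugal force can then empty the center of the cloud. At still faster rotation, the vortices leave the resulting annulus and a giant vortex remains~\cite{FJS,Fu06,Corr16}.

Fetter, Jackson and Stringari~\cite{FJS} located the first of these transitions by combining the Thomas-Fermi (TF) approximation with solid-body flow. In oscillator units their critical value is
\begin{equation}\label{TF}
\Omega_{\rm TF}^2-1=\left(\frac{12g\lambda^2}{\pi}\right)^{1/3}.
\end{equation}
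Their simulations agreed with Eq.~(\ref{TF}) even at a coupling for which the vortex cores are not small, a fact that the derivation does not explain.

Other work has treated the energy of the vortices variationally~\cite{Kavo03,Fisc03,Baym04} or in one of two opposite limits. For a fixed trap and $g\to\infty$, Correggi, Pinsker, Rougerie and Yngvason~\cite{CPRY} found the leading vortex contribution to the energy. They also proved that a hole is present once $\Omega$ exceeds the TF value by a fixed factor, which concerns $\Omega_h$ at leading order only. For very weak anharmonicity, trial functions in the lowest Landau level lead to Eq.~(\ref{TF}) with $g$ replaced by $1.16\,g$~\cite{Afta05,Blan08}. Rigorous derivations of such a renormalized TF theory have been given for the harmonic trap~\cite{Nguy22,DiFr26}, where no hole forms. To our knowledge, no correction to Eq.~(\ref{TF}) has been proved for the actual ground state, and no rigorous result connects the two limits.

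The present work supplies both. Section II fixes the notation and lists the results. Section III relates the central density to the chemical potential and bounds $\Omega_h$ at arbitrary coupling. Section IV derives the corrected critical angular velocity from a local-density approximation, and Sec.~V proves that approximation with an error uniform in $\lambda$. The principal difficulty lies in the TF regime. There the chemical potential is needed to an accuracy better than the Landau-level spacing, although the interaction energy is far larger than this spacing.

\section{Summary of procedure}

We use the dimensionless energy of Ref.~\cite{FJS} in the rotating frame,
\begin{equation}
E'=\int d^2r\left\{\frac12|(\bm\nabla-i\bm\Omega\times\bm r)\psi|^2+\frac12\left[(1-\Omega^2)r^2+\lambda r^4\right]|\psi|^2+\frac g2|\psi|^4\right\},
\end{equation}
with $g,\lambda>0$ and $\int d^2r\,|\psi|^2=1$. A ground state is a minimizer of $E'$, and its chemical potential $\mu$ is the Lagrange multiplier. Ground states need not be unique, and our statements apply to each of them. The kinetic energy is at least $\Omega$, so that $\mu>\Omega$ whenever $\Omega\le1$. From now on $\Omega>1$.

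It is convenient to set $\bm x=\sqrt{2\Omega}\,\bm r$, $\phi=\sqrt{g/\Omega}\,\psi$, $\rho=|\phi|^2$ and $D=\bm\nabla-\frac i2\hat{\bm z}\times\bm x$. The free energy and the normalization become
\begin{equation}
F_m[\phi]=\int d^2x\left(|D\phi|^2-m\rho+\tfrac12\rho^2\right),\qquad N=\int d^2x\,\rho=2g .
\end{equation}
The local chemical potential is
\begin{equation}\label{m}
m=1+\delta+S(1-t^2)=1+\delta+\frac\kappa4\left(x^2-\frac{x^4}{R^2}\right),\qquad t=\frac{2x^2}{R^2}-1,
\end{equation}
where $x=|\bm x|$ and
\begin{equation}
\delta=\frac\mu\Omega-1,\qquad S=\frac{(\Omega^2-1)^2}{8\lambda\Omega},\qquad R^2=\frac{2\Omega(\Omega^2-1)}{\lambda},\qquad \kappa=\frac{16S}{R^2}=1-\frac1{\Omega^2}.
\end{equation}
Note that $d^2x=\frac12\pi R^2dt$ for radial integrands, with $t>-1$. Near the transition, $R^2/2$ is the number of vortices and $2S$ is the squared ratio of the vortex-cell radius to the healing length. The TF regime is $S\gg1$, and the lowest-Landau-level regime is $S\ll1$. We also write
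\begin{equation}\label{X}
X=\frac{\Omega^2-1}{\Omega_{\rm TF}^2-1},\qquad Y=S+\delta,\qquad N_0=\frac{2\pi}3SR^2=X^3N .
\end{equation}
The letters $C$ and $c$ denote positive numerical constants, and $y_\pm=\max(\pm y,0)$.

Two elementary facts will be used repeatedly. The first is the Landau bound $\int|Du|^2\ge\int|u|^2$. The second follows on multiplying the Gross-Pitaevskii equation $-D^2\phi+\rho\phi=m\phi$ by $W^2\phi^*$, with $W$ real, bounded and Lipschitz:
\begin{equation}\label{weight}
\int|D(W\phi)|^2+\int W^2(\rho-m)\rho=\int|\bm\nabla W|^2\rho .
\end{equation}

Section III A shows that the center is filled for $\delta>0$ and exponentially depleted for $-\delta\gg\sqrt\kappa$. The hole therefore opens when $\mu$ crosses the lowest Landau level $\Omega$. Let $\Omega_h^-$ be the infimum of the angular velocities at which some ground state has $\mu\le\Omega$, and let $\Omega_h^+$ be the supremum of those at which some ground state has $\mu\ge\Omega$. Then $\Omega_h^-\le\Omega_h^+$, and the symbol $\Omega_h$ will stand for either one. The results are as follows.

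\begin{enumerate}
\item For all $g>0$ and $\lambda>0$,
\begin{equation}\label{res1}
0.98\,(\Omega_{\rm TF}^2-1)\le\Omega_h^2-1\le2^{1/3}(\Omega_{\rm TF}^2-1)+\frac{3\lambda}{\Omega_h}.
\end{equation}

\item There is a continuous nonincreasing function $\beta(S)$, defined in Eq.~(\ref{beta}), with $1<\beta\le1.1596$ and $\beta(\infty)=1$. Let $\Omega_*$ be the unique solution of
\begin{equation}\label{star}
\pi(\Omega_*^2-1)^3=12g\lambda^2\beta(S_*),\qquad S_*=S(\Omega_*).
\end{equation}
For $g$ above a numerical constant and for {\it every} $\lambda>0$,
\begin{equation}\label{res2}
\left|\frac{\Omega_h^2-1}{\Omega_*^2-1}-1\right|\le\frac{Cg^{-1/160}}{1+S_*}.
\end{equation}
The factor $1+S_*$ makes this error small compared with the correction to Eq.~(\ref{TF}) in every regime.

\item For fixed $\lambda$ and $g\to\infty$,
\begin{equation}\label{res3}
\Omega_h=\Omega_{\rm TF}+\frac12\left(\frac{\pi\lambda}{12g}\right)^{1/3}\left[\ln\frac{3g}\pi-6+4c_0+o(1)\right],
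\end{equation}
where $c_0$ is the universal constant in the energy of an array of vortices with small cores (Sec.~IV C).
\end{enumerate}

\section{Onset of the hole at arbitrary coupling}

\subsection{Density near the axis}

The second variation of $F_m$ at a ground state is nonnegative in directions that preserve $N$. Explicitly,
\begin{equation}\label{hess}
\int\left[|D\zeta|^2+(\rho-m)|\zeta|^2+2({\rm Re}\,\phi^*\zeta)^2\right]\ge0\qquad\hbox{if}\quad{\rm Re}\int\phi^*\zeta=0 .
\end{equation}
Take for $\zeta$ the lowest-Landau-level state $(2\pi)^{-1/2}e^{-x^2/4}$, with its constant phase chosen to satisfy the constraint. The last term is at most $2\rho|\zeta|^2$, and the averages of $x^2$ and $x^4$ are 2 and 8. Hence
\begin{equation}\label{filled}
\int\frac{d^2x}{2\pi}\,e^{-x^2/2}\rho\ge\frac13\left(\delta+\frac\kappa2-\frac{2\kappa}{R^2}\right).
\end{equation}
For $R\ge2$, the density averaged over the central vortex cell is thus at least $\delta/3$.

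For $\delta<0$ we use an exponential weight in the manner of Agmon~\cite{Agmo82}. In the disk $x^2\le x_0^2=2|\delta|/\kappa$ one has $1-m\ge|\delta|/2$. Choose $W=\cosh[k(x_0-x)_+]-1$ with $k^2=|\delta|/4$, so that $|\bm\nabla W|^2=k^2(W^2+2W)$. Equation~(\ref{weight}) and the Landau bound give
\begin{equation}
\int W^2\rho^2+\frac{|\delta|}4\int W^2\rho\le2k^2\int W\rho\le\int W^2\rho^2+\pi x_0^2k^4 .
\end{equation}
The mean density in the disk of radius $x_0/2$ therefore obeys
\begin{equation}\label{empty}
\frac4{\pi x_0^2}\int_{x<x_0/2}\rho\le\frac{|\delta|}{\left[\cosh\left(|\delta|/\sqrt{8\kappa}\right)-1\right]^2}.
\end{equation}

\subsection{Lower bound on the critical angular velocity}

Suppose that $\delta\le0$. Equation~(\ref{weight}) with $W=1$ and the Landau bound imply
\begin{equation}\label{quartic}
\int\rho^2\le\int(m-1)\rho ,
\end{equation}
and here $m-1\le S(1-t^2)$. For any $b>1$, pointwise maximization over $\rho$ yields
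\begin{equation}
(b^2-1)SN\le\int\left[S(b^2-t^2)\rho-\rho^2\right]\le\frac{\pi R^2S^2}8\left(\frac{8b^5}{15}+b^4-\frac{2b^2}3+\frac15\right).
\end{equation}
At $b=1.3$ the last bracket is less than $3.9097$. Thus $N<1.06242\,N_0<N_0/0.98^3$, so that $X>0.98$. This proves the first inequality in (\ref{res1}).

\subsection{Upper bound on the critical angular velocity}

Suppose that $\delta\ge0$, and put $\nu=R^2/2-1$. If $\nu\le2$, then $\Omega^2-1\le3\lambda/\Omega$ and there is nothing to prove. Otherwise consider the span of the normalized states $\zeta_j\propto(x_1+ix_2)^{j-1}e^{-x^2/4}$ with $1\le j\le\nu$. On this space $m-1$ is diagonal, with elements $\delta+\epsilon_j$, where $\epsilon_j=\kappa j(\nu-j)/R^2$.

If $\zeta$ in this space is orthogonal to $\phi$, Eq.~(\ref{hess}) applies to both $\zeta$ and $i\zeta$. Adding the two inequalities shows that the Hermitian matrix $2\rho-{\rm diag}(\epsilon_j)$ is nonnegative on a subspace of codimension at most one. It therefore has at most one negative eigenvalue, and that eigenvalue is at least $-\max\epsilon_j$. Taking the trace, with $\sum_j|\zeta_j|^2\le1/2\pi$, gives
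\begin{equation}
\frac N\pi\ge\sum_j\epsilon_j-\max_j\epsilon_j .
\end{equation}
Without its largest term, the sum of $j(\nu-j)$ is at least the integral of $y(\nu-y)$ over $(0,\nu)$ with an interval of length 2 removed. This in turn is at least $2\int_0^{\nu/2-1}y(\nu-2-y)\,dy=(\nu-2)^3/6$. Consequently $N\ge\frac12N_0(1-6/R^2)^3$. By Eq.~(\ref{X}), this is the second inequality in (\ref{res1}).

\section{Vortex array in the local-density approximation}

\subsection{Equation of state}

Replace $m$ by a constant $s$, and let $-\ell^2p_\ell(s)$ be the minimum of $F_s$ among functions that vanish outside a square of side $\ell$. Magnetic translations show that the position of the square is irrelevant. Tiling a large square with small ones shows that the pressure
\begin{equation}
p(s)=\sup_\ell p_\ell(s)=\lim_{\ell\to\infty}p_\ell(s)
\end{equation}
exists. Up to a change of variables, this is the bulk energy of Ginzburg-Landau theory~\cite{Sand03,Afta07,Four13}. The associated density is $n=p'$, where derivatives are taken from the right.

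The Landau bound gives $p\le\frac12(s-1)_+^2$. The triangular Abrikosov lattice, cut off near the sides of a large square, gives $p\ge(s-1)_+^2/2\beta_\triangle$, where $\beta_\triangle=1.15959\ldots$ is its ratio $\langle|u|^4\rangle/\langle|u|^2\rangle^2$~\cite{Klei64}. Optimizing the amplitude of $u$ leads to
\begin{equation}
\sqrt{2p(s)}=\sup_{\ell,u}\frac{\left(s\int|u|^2-\int|Du|^2\right)_+}{\ell\left(\int|u|^4\right)^{1/2}},
\end{equation}
so that $\sqrt{2p}$ is convex. It vanishes at $s=1$, and for $s>1$ its slope lies between $\beta_\triangle^{-1/2}$ and 1. Since $n=\sqrt{2p}\,(\sqrt{2p})'$, the ratio $n(s)/(s-1)$ is nondecreasing, and
\begin{equation}\label{nprop}
\frac1{\beta_\triangle}\le\frac{n(s)}{s-1}\le1,\qquad n(s_2)-n(s_1)\ge\frac{s_2-s_1}{\beta_\triangle}\quad(1\le s_1<s_2).
\end{equation}

For $s>0$ we also need the excess over the TF energy, $q(s)=\frac12s^2-p(s)$, and the ratio
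\begin{equation}
f(s)=\frac{q(s)}s=\inf_{\ell,u}\frac1{\ell^2}\int\left[|Du|^2+\frac s2(1-|u|^2)^2\right],
\end{equation}
where the integral runs over the square. As an infimum of increasing linear functions, $f$ is concave and nondecreasing. It is known that $f(s)/\ln s\to\frac12$ as $s\to\infty$~\cite{Kach11}. Concavity gives $0\le sf'\le f$, and hence
\begin{equation}\label{qprop}
0\le s-n(s)=q'(s)=f+sf'\le2f(s)\le C\ln(2+s).
\end{equation}
In particular $n(s)/(s-1)\to1$. The ratio never equals 1, since it would then stay there and $f$ would be bounded.

We now define
\begin{equation}\label{beta}
\frac1{\beta(S)}=\frac3{4S}\int_{-1}^1n\left(1+S(1-t^2)\right)dt .
\end{equation}
This is a weighted average of $n(s)/(s-1)$, so $\beta$ has all the properties stated in Sec.~II. Its limit $\beta(0)=\lim_{s\downarrow1}(s-1)^2/2p(s)$ is the Abrikosov constant of Refs.~\cite{Afta07,Four13}. Equation~(\ref{star}) has a unique solution because $S$ increases with $\Omega$.

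\subsection{Critical angular velocity}

The local-density approximation assigns to a given $\delta$ the particle number $N_{\rm ld}(\delta)=\int d^2x\,n(m)$. Let $\delta_{\rm ld}$ solve $N_{\rm ld}=2g$. Section V proves that, for large $g$, any $\lambda$, and $\frac12\le X\le2$, every ground state satisfies
\begin{equation}\label{lda}
|\delta-\delta_{\rm ld}|\le C\epsilon,\qquad\epsilon=g^{-1/160}\min(1,S).
\end{equation}

For $Y>0$, a rescaling of $t$ shows that
\begin{equation}\label{Nld}
\frac{N_0}{2\beta(Y)}\left(\frac YS\right)^{3/2}\le N_{\rm ld}\le\frac{N_0}{\beta(Y)}\left(\frac YS\right)^{3/2},
\end{equation}
with equality on the right when $\delta\le0$. Thus Eq.~(\ref{star}) is the condition $\delta_{\rm ld}=0$.

At fixed $\lambda$, the factor $N_0/S^{3/2}$ is proportional to $\Omega^{3/2}$, and $Y^{3/2}/\beta(Y)$ increases with $Y$. For $\Omega\le\Omega_*$, the right inequality in (\ref{Nld}) therefore forces $S+\delta_{\rm ld}\ge S_*$. For $\Omega\ge\Omega_*$ one has $N_{\rm ld}(0)\ge2g$ and hence $\delta_{\rm ld}\le0$. Equality then holds and forces $S+\delta_{\rm ld}\le S_*$. Combined with Eq.~(\ref{lda}), this gives
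\begin{equation}\label{sign}
\delta\ge S_*-S-C\epsilon\quad(\Omega\le\Omega_*),\qquad\delta\le S_*-S+C\epsilon\quad(\Omega\ge\Omega_*).
\end{equation}

Outside the interval $\frac12\le X\le2$, the sign of $\delta$ is fixed by Sec.~III. Here we use $R^4\ge16SR^2=48gX^3/\pi$, which makes $6/R^2$ small for $X\ge2$. Inside the interval, $S$ is comparable to $S_*$. It follows that $|S(\Omega_h)-S_*|\le Cg^{-1/160}\min(1,S_*)$. Since $d\ln S/d\ln X$ lies between $\frac32$ and 2, we obtain Eq.~(\ref{res2}).

The same calculation gives the chemical potential of the annular condensate. For $\Omega\ge\Omega_*$ and $X\le2$,
\begin{equation}
\mu=\Omega+\frac{\beta(S+\delta_{\rm ld})^{2/3}(\Omega_{\rm TF}^2-1)^2-(\Omega^2-1)^2}{8\lambda}+O(\Omega\epsilon).
\end{equation}
Dropping the first term and setting $\beta=1$ recovers the expression of Ref.~\cite{FJS}.

\subsection{Limit of small vortex cores}

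The constant term of $f(s)$ at large $s$ follows from two theorems of Sandier and Serfaty, which are used only in this subsection. Let $G$ be the minimum of the Ginzburg-Landau energy
\begin{equation}
\frac12\int\left[|(\bm\nabla-i\bm A)u|^2+({\rm curl}\,\bm A-h)^2+\frac{(1-|u|^2)^2}{2\varepsilon^2}\right]
\end{equation}
in a disk of unit area, and put $s=1/\varepsilon^2h$. For fixed $s>1$ and $\varepsilon\to0$, one has $2G/h\to f(s)$~\cite{Sand03}. For $\varepsilon\to0$ with $\varepsilon^{-1}\le h\ll\varepsilon^{-2}$, the expansion of Ref.~\cite{Sand12} reduces to
\begin{equation}
\frac{2G}h=\frac12\ln s+c_0+o(1),\qquad c_0=2W_1+\frac{\gamma_0}\pi .
\end{equation}
In this range the vortex-free rim of the disk contributes only $o(h)$ to $G$. The constant $W_1$ is the minimal renormalized Coulomb energy per unit area at vortex density $1/2\pi$. The constant $\gamma_0$ is the core energy, defined so that one vortex costs $\pi\ln(r/\varepsilon)+\gamma_0$ within a radius $r\gg\varepsilon$.

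Given any sequence $s_k\to\infty$, choose $\varepsilon_k\le1/s_k$ so small that $|2G/h-f(s_k)|\le1/k$. The second theorem then gives $f(s)=\frac12\ln s+c_0+o(1)$. By concavity $sf'\to\frac12$, and Eq.~(\ref{qprop}) yields
\begin{equation}
n(1+y)=y-\tfrac12\ln y+\tfrac12-c_0+o(1)\qquad(y\to\infty).
\end{equation}
The remainder is bounded by $C(1+|\ln y|)$ for $y<1$ and by $C$ for $y\ge1$, so it may be integrated in Eq.~(\ref{beta}). The result is
\begin{equation}\label{betalarge}
\beta(S)=1+\frac3{4S}\left[\ln(4S)-3+2c_0+o(1)\right].
\end{equation}

At fixed $\lambda$ one has $4S_*\sim(3g/\pi)^{1/2}$. Equation~(\ref{star}) shows that $\Omega_*-\Omega_{\rm TF}$ equals $\lambda/(\Omega_{\rm TF}^2-1)$ times the bracket in Eq.~(\ref{betalarge}). Equation~(\ref{res2}) gives $\Omega_h-\Omega_*=o(g^{-1/3})$, and Eq.~(\ref{res3}) follows.

A recent preprint proves that the triangular lattice attains $W_1$~\cite{OAI26}. With the known values $W_1\approx-0.201$ for that lattice~\cite{Sand12} and $\gamma_0\approx\pi\ln1.46$~\cite{Ginz58}, one has $c_0\approx-0.02$.

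\section{Validity of the local-density approximation}

It remains to prove Eq.~(\ref{lda}). Throughout this section $\frac12\le X\le2$ and $g$ is large, so that $\Lambda=SR^2$ is comparable to $g$. We first fix $\delta$ in the range
\begin{equation}\label{range}
S/5\le Y\le8S
\end{equation}
and let $\phi$ be any minimizer of $F_m$ {\it without} a constraint on the particle number. Subsections A--D show that
\begin{equation}\label{gc}
\left|\int\rho-N_{\rm ld}(\delta)\right|\le CR^2\epsilon ,
\end{equation}
and Subsection E restores the constraint.

In the range (\ref{range}), the region $m>1-S$ lies in a disk of radius $CR$, where $|\bm\nabla m|\le CS/R$. Because $m$ is quadratic in $t$, every $y$ and every $h>0$ satisfy
\begin{equation}\label{area}
{\rm area}\{|m-y|\le h\}\le CR^2\sqrt{h/S}.
\end{equation}

\subsection{Large and intermediate cores}

Suppose that $S\le\Lambda^{1/15}$. Here the standard localization formula~\cite{Cyco87} is sufficient. Let $0\le\theta\le1$ vanish outside a square of side $\ell$ and equal 1 on the concentric square of side $(1-2\eta)\ell$, with $|\bm\nabla\theta|\le C/\eta\ell$. Then
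\begin{equation}
\int\theta^2\ge(1-4\eta)\ell^2,\qquad\gamma\equiv\frac{\int|\bm\nabla\theta|^2}{\int\theta^2}\le\frac C{\eta\ell^2}.
\end{equation}
Integrating over the translates $\theta_{\bm z}$ and using $\theta^4\le\theta^2$, we find for any $u$
\begin{equation}\label{ims}
F_m[u]\int\theta^2\ge\int d^2z\,F_{m+\gamma}[\theta_{\bm z}u]\ge-\ell^2\int d^2z\,p_\ell\left(\bar m(\bm z)+\gamma\right),
\end{equation}
where $\bar m(\bm z)$ is the maximum of $m$ on the square centered at $\bm z$. Only those $\bm z$ whose square meets the support of $u$ need be included. For constant $m$ and $u$ a minimizer on a very large square, Eq.~(\ref{ims}) gives $p_\ell(s)\ge(1-4\eta)p(s-\gamma)$.

Let $\Pi(\delta)=-\min F_m$. Equation~(\ref{ims}) bounds $\Pi$ from above. For a bound from below, tile the plane with squares of side $\ell$, and place on each the minimizer for the smallest value of $m$ in that square. Choose $\eta=\Lambda^{-1/4}$ and $\ell=\eta R$. Then $\gamma$ and the variation of $m$ over any relevant square are both $O(\eta S)$. Since $n(m)\le CS$, the two bounds give
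\begin{equation}\label{Pi}
\left|\Pi(\delta)-\int p(m)\right|\le C\eta S^2R^2 ,
\end{equation}
and this holds for all $0\le Y\le9S$.

The function $\Pi$ is convex, and $\int\rho$ lies between its left and right derivatives. Difference quotients with a step $h\le S/5$ thus place $\int\rho$ between $N_{\rm ld}(\delta-h)$ and $N_{\rm ld}(\delta+h)$, up to $C\eta S^2R^2/h$. Integration of Eq.~(\ref{area}) against the positive measure $dn(y)$ gives
\begin{equation}
|N_{\rm ld}(\delta\pm h)-N_{\rm ld}(\delta)|\le CR^2\sqrt{hS}.
\end{equation}
The choice $h=\eta^{2/3}S$ leaves a total error $CR^2S\Lambda^{-1/12}$. This proves Eq.~(\ref{gc}) for $S\le\Lambda^{1/15}$.

\subsection{Joining of vortex arrays}

In Subsections B--D we suppose that $S>\Lambda^{1/15}$. Both $S$ and $R$ are then large, with $S\le R^2/16$. We put $L=\ln R$ and use the nonnegative energy density
\begin{equation}
e_m(u)=|Du|^2+\tfrac12(m_+-|u|^2)^2+m_-|u|^2,\qquad F_m[u]=\int e_m(u)-\tfrac12\int m_+^2 .
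\end{equation}
Wherever $m\le M$, with $M\ge1$, one has $|u|^2\le2M+4e_m(u)$.

Forcing the wave function to vanish on the sides of each square is now too expensive. Instead we join different functions through their phases, and allow additional vortices along the seams. The averaging used here is a gauge-covariant relative of the projection argument of Hardt, Kinderlehrer and Lin~\cite{Hard88}.

Let $\chi_j$ be finitely many real Lipschitz functions with $\sum_j\chi_j^2=1$ and $|\bm\nabla\chi_j|\le C$. Let $O_j$ be the part of the support of $\chi_j$ where some other $\chi_i$ is nonzero, and assume $m\le M$ on every $O_j$. Given functions $u_j$, we construct a single function $U$ with $|U|^2\le\sum_j\chi_j^2|u_j|^2$ and
\begin{equation}\label{join}
\int e_m(U)\le\sum_j\int\chi_j^2e_m(u_j)+CL\sum_j\int_{O_j}\left[e_m(u_j)+M\right]+R^{-10}\int m_+^2 .
\end{equation}

Form the vector $\Psi=(\chi_ju_j)_j$, take independent standard complex Gaussian numbers $a_j$, and set
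\begin{equation}
U=|\Psi|\,H(z),\qquad z=\frac{a\cdot\Psi}{|\Psi|},\qquad H(z)=\frac z{\max(|z|,R^{-5})},
\end{equation}
with $U=0$ where $\Psi=0$. The map $\Psi\mapsto U$ is Lipschitz and commutes with multiplication by complex numbers. At each point with $\Psi\neq0$, the variable $z$ is standard Gaussian.

Decompose $D_k\Psi=c_k\Psi+\Xi_k$, with $\Xi_k$ orthogonal to $\Psi$. The chain rule gives, almost everywhere and for almost every $a$,
\begin{equation}
D_kU=c_kU+dH(z)[a\cdot\Xi_k].
\end{equation}
The Gaussian variable $a\cdot\Xi_k$ has mean zero and is independent of $z$. Moreover $\|dH(z)\|\le1/\max(|z|,R^{-5})$, and the mean square of this bound is at most $2+10L$. The average over $a$ therefore satisfies
\begin{equation}
\langle|D_kU|^2\rangle\le|c_k|^2|\Psi|^2+(2+10L)|\Xi_k|^2 .
\end{equation}
Outside the seams, $\Xi_k=0$ and the right side is $|D_ku_j|^2$ for the one active $j$. On the seams it is at most $CL|D\Psi|^2$, which produces the second term in Eq.~(\ref{join}).

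For the potential terms, note that $|U|\le|\Psi|$, with equality except on an event of probability at most $R^{-10}$. Also $(m_+-|\Psi|^2)^2\le\sum_j\chi_j^2(m_+-|u_j|^2)^2$ by convexity. Thus Eq.~(\ref{join}) holds on average, and hence for some $a$.

\subsection{Energy in a square}

Fix $\ell=R^{1/10}$, and let $Q_r$ denote concentric squares of side $r$. We use a simple iteration, known as hole filling~\cite{Widm71}. If
\begin{equation}\label{iter}
y_k\le K(y_{k+1}-y_k)\quad(0\le k<J),\qquad y_J\le R^7,
\end{equation}
then $y_0\le(1+1/K)^{-J}R^7$. With $K=CL$, a number $J$ of order $L^2$ ensures $y_0\le1$.

We begin with a lower bound that requires no boundary condition. Let $1\le s\le R^3$, let $u$ be any function on $Q_\ell$, and put $E(r)=\int_{Q_r}e_s(u)$ for $\ell/2\le r\le\ell$. Arrange magnetic translates of $u|_{Q_r}$ in a large square array of spacing $r-1$, surround them by the zero function, and join them by Eq.~(\ref{join}). The resulting function vanishes on the boundary of the large square, so its energy per unit area is at least $q(s)$. As the array grows, we obtain
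\begin{equation}
q(s)(r-1)^2\le E(r)+K\left[E(r)-E(r-2)+s\ell\right].
\end{equation}
Now apply Eq.~(\ref{iter}) to $y_k=q(s)(\ell-2J-1)^2-Ks\ell-E(\ell-2k)$. Since $q(s)\le CsL$, the result is
\begin{equation}\label{low}
\frac1{\ell^2}\int_{Q_\ell}e_s(u)\ge q(s)-\frac{CsL^3}\ell .
\end{equation}

The minimizer $\phi$ obeys a matching upper bound. Suppose that $m\le M$ and $|\bm\nabla m|\le M/\ell$ on $Q_{2\ell}$, with $2\le M\le R^3$. Tile the plane with magnetic translates of a minimizer of $F_M$ on a very large square, and subject the pattern to a uniformly random magnetic translation. This produces a random function $v$ with $|v|^2\le M$, because truncation of the modulus does not raise the energy. The averages $\langle|v|^2\rangle$, $\langle|Dv|^2\rangle$ and $\langle e_M(v)\rangle$ are independent of position. For a sufficiently large square, $q(M)\le\langle e_M(v)\rangle\le q(M)+1/\ell$.

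On $Q_{2\ell}$ take $u_1=\chi v$ with $\chi^2=\min(m_+,m_+^2)/M$. The cross term in $|Du_1|^2$ has zero average, and
\begin{equation}
\langle e_m(u_1)\rangle\le q(M)+1/\ell+M|\bm\nabla\chi|^2 .
\end{equation}
Where $m\ge1$, this follows from $\chi^2=m/M\le1$. Where $m<1$, the kinetic term is reduced by a factor of at least $M$ and the potential term is at most $\frac12$, which suffices because $q(M)\ge1$. Each level set of $m$ consists of at most two circles and has length at most $16\ell$ in $Q_{2\ell}$. The coarea formula therefore gives $\int_{Q_{2\ell}}M|\bm\nabla\chi|^2\le CML$.

Use Eq.~(\ref{join}) to join $u_1$ inside $Q_r$ to $\phi$ outside $Q_{r+2}$. The energy of the result cannot be below that of $\phi$. Put $E(r)=\int_{Q_r}e_m(\phi)$ and average over $v$. For $\ell\le r\le\ell+2J$ we find
\begin{equation}
E(r)\le B+K\left[E(r+2)-E(r)\right],\qquad B=q(M)\ell^2+CML^3\ell .
\end{equation}
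Since $F_m[\phi]\le0$, we also have $E(r)\le\frac12\int m_+^2\le R^7$. Equation~(\ref{iter}) with $y_k=E(\ell+2k)-B$ now gives
\begin{equation}\label{up}
\frac1{\ell^2}\int_{Q_\ell}e_m(\phi)\le q(M)+\frac{CML^3}\ell .
\end{equation}

\subsection{Particle number for small cores}

Put $m_0=S^{3/5}$. Because $S\le R^2$, one has $|\bm\nabla m|\le CS/R\le Cm_0/\ell^2$ in the relevant disk. Tile the plane with squares of side $\ell$. The bulk $\mathcal B$ consists of the squares on which $m\ge m_0$ throughout. The edge $\mathcal E$ consists of the other squares that meet the set $m\ge-m_0$.

On each edge square and its double, $|m|\le2m_0$. Since $Y\ge S/5\gg m_0$, the area of $\mathcal E$ is at most $CR^2m_0/S$. Equation~(\ref{up}) with $M=2m_0$ shows that the mean of $e_m(\phi)$ over $\mathcal E$ is $O(m_0L)$. The Schwarz inequality and Eq.~(\ref{qprop}) then give
\begin{equation}\label{edge}
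\int_{\mathcal E}\left[|m_+-\rho|+|m_+-n(m)|+\frac{e_m(\phi)}{m_0}\right]\le CLR^2S^{-1/10}.
\end{equation}
The number of particles beyond the edge obeys the same bound. Indeed, Eq.~(\ref{weight}) with $W=\min(1,m_-/m_0)$ gives $m_0\int_{m<-m_0}\rho\le\int_{-m_0<m<0}\rho$.

In the bulk, the deficit $m-\rho$ can be expressed through energies. Multiply the Gross-Pitaevskii equation by $w\phi^*$, with $w=m_+/\max(m,m_0)^2$, to find
\begin{equation}
\int wm(m-\rho)=\int w\left[|D\phi|^2+(m-\rho)^2\right]+\frac12\int\bm\nabla w\cdot\bm\nabla\rho .
\end{equation}
Here $|\bm\nabla w|\le C\ell^{-2}/\max(m,m_0)$ and $|\bm\nabla\rho|\le\rho+|D\phi|^2$. By Eq.~(\ref{up}), the last term is $O(LR^2\ell^{-2})$. The edge is controlled by Eq.~(\ref{edge}), so that
\begin{equation}\label{deficit}
\int_{\mathcal B}(m-\rho)=\int_{\mathcal B}\frac{|D\phi|^2+(m-\rho)^2}m+O\!\left(LR^2(S^{-1/10}+\ell^{-2})\right).
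\end{equation}

The two energies on the right are separated by concavity, an idea also used for superconductors in Ref.~\cite{Helf16}. Consider one bulk square, and let $M$ be the maximum of $m$ on the doubled square. Then $M/m=1+O(1/\ell)$ and $|\bm\nabla m|/m=O(\ell^{-2})$. Set $u=\phi/\sqrt m$, and let $T$ and $V$ be the means of $|Du|^2$ and $\frac12(1-|u|^2)^2$ over the square. Up to errors $O(L/\ell)$, the mean of $e_m(\phi)/m$ is $T+MV$, and the mean of the integrand on the right of Eq.~(\ref{deficit}) is $T+2MV$.

Apply Eq.~(\ref{up}) to $\phi$ and Eq.~(\ref{low}) to $\sqrt s\,u$. For $M/2\le s\le2M$ this gives
\begin{equation}
T+MV\le f(M)+\frac{CL^3}\ell,\qquad T+sV\ge f(s)-\frac{CL^3}\ell .
\end{equation}
Take $s=M$ and $s=(1\pm\alpha)M$, with $\alpha=\ell^{-2/3}$. Since $f$ is concave, we obtain $T+MV=f(M)+O(L^3/\ell)$ and
\begin{equation}
f'\big((1+\alpha)M\big)-\frac{CL^3}{\alpha\ell M}\le V\le f'\big((1-\alpha)M\big)+\frac{CL^3}{\alpha\ell M}.
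\end{equation}
Recall that $q'=f+sf'$. At every point of the square, it follows that
\begin{equation}
|T+2MV-q'(m)|\le m\left[f'\big((1-\alpha)m\big)-f'\big((1+2\alpha)m\big)\right]+\frac{CL^3}{\alpha\ell}.
\end{equation}

To integrate the first term over $\mathcal B$, write the bracket as an integral of the positive measure $-df'(y)$. A given $y\le CS$ contributes only where $|m-y|\le C\alpha y$. By Eq.~(\ref{area}), this set has area at most $CR^2\sqrt\alpha$. Furthermore, $-\int_0^Zy\,df'(y)=f(Z)-Zf'(Z)\le CL$ for $Z=CS$. The first term therefore contributes $O(LR^2\sqrt\alpha)$.

The right side of Eq.~(\ref{deficit}) is thus $\int_{\mathcal B}q'(m)=\int_{\mathcal B}[m-n(m)]$, up to the errors just listed. Adding the edge and the exterior, we arrive at
\begin{equation}
\left|\int\rho-N_{\rm ld}(\delta)\right|\le CL^3R^2\left(R^{-1/30}+S^{-1/10}\right).
\end{equation}
Finally, $\Lambda^{1/4}\le R\le\Lambda^{1/2}$ and $S>\Lambda^{1/15}$. The right side is at most $CR^2\Lambda^{-1/160}$, which completes the proof of Eq.~(\ref{gc}).

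\subsection{Fixed number of particles}

A ground state at fixed $N$ need not minimize $F_m$, because the energy is not known to be convex in $N$. We show that its chemical potential is nevertheless close to that of an unconstrained minimizer.

Equations~(\ref{Nld}) and (\ref{gc}) show that unconstrained minimizers have fewer than $N=2g$ particles at $Y=S/5$, and more at $Y=8S$. Hence there is a $\delta_0$ in the range (\ref{range}) at which the left and right derivatives of $\Pi$ satisfy $N_1\le N\le N_2$. Both derivatives are particle numbers of minimizers at $\delta_0$, as follows by taking limits of minimizers from either side. The confining potential provides the necessary compactness.

By Eq.~(\ref{gc}), both $N_1$ and $N_2$ lie within $CR^2\epsilon$ of $N_{\rm ld}(\delta_0)$. By Eq.~(\ref{nprop}), $N_{\rm ld}$ increases at a rate of at least $cR^2$ in the range (\ref{range}), which also contains $\delta_{\rm ld}$. Consequently
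\begin{equation}\label{d0}
|\delta_0-\delta_{\rm ld}|\le C\epsilon,\qquad N_2-N_1\le CR^2\epsilon .
\end{equation}

If $N$ equals $N_1$ or $N_2$, every ground state is an unconstrained minimizer at $\delta_0$, and $\delta=\delta_0$. Otherwise consider the energy per particle
\begin{equation}
\mathcal U(N')=\min_{\int|u|^2=1}\int\left[|Du|^2-\left(1+S(1-t^2)\right)|u|^2+\frac{N'}2|u|^4\right],
\end{equation}
which is concave in $N'$. A minimizer $u$ has multiplier $\mathcal U(N')+N'I$, where $I=\frac12\int|u|^4$ is the slope of a supporting line to $\mathcal U$ at $N'$. The slopes belonging to $N_1$, $N$ and $N_2$ are therefore ordered, $I_1\ge I\ge I_2\ge0$. It follows that
\begin{equation}
\delta-\delta_0\le2I_1(N-N_1),\qquad\delta_0-\delta\le2I(N_2-N).
\end{equation}
Equation~(\ref{quartic}), which holds for every solution, gives $2I_1\le(S+\delta_0)/N_1\le C/R^2$. Thus $|\delta-\delta_0|\le C\epsilon$. Together with Eq.~(\ref{d0}), this proves Eq.~(\ref{lda}).

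\section{Discussion}

The critical angular velocity for the central hole has been determined for large coupling and for any anharmonicity. A single function $\beta(S)$ connects the TF regime with the lowest-Landau-level regime. For $S\to0$, Eq.~(\ref{star}) has the form proposed by Blanc and Rougerie~\cite{Blan08}, with $\beta(0)$ in place of the triangular-lattice value. It now holds for the true ground state, without a trial function or a projection onto one Landau level. The identification of the Abrikosov constant with $\beta_\triangle$ is the subject of Ref.~\cite{DiFr26}, and none of our estimates depends on it.

The bound $\beta^{1/3}\le1.0506$ explains why Eq.~(\ref{TF}) remains accurate when the vortex cores are large. The correction is nevertheless a real effect. The difference $S_*-S(\Omega_{\rm TF})$ is of order $S$ for bounded $S$ and of order $\ln S$ for large $S$. The interval in which Eqs.~(\ref{filled}), (\ref{empty}) and (\ref{sign}) leave the central density undecided has a width of order $\epsilon+\sqrt\kappa$, with $\sqrt\kappa\le\min(1,CS/\sqrt g)$. For large $g$, the center is therefore still filled at $\Omega=\Omega_{\rm TF}$. At fixed $\lambda$, this width is comparable to the constant term in Eq.~(\ref{res3}). That term belongs to the precise criterion $\mu=\Omega$, whereas the logarithm does not depend on this choice.

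For $\lambda=\frac12$, the bounds (\ref{res1}) give $2.27<\Omega_h<2.64$ at $g=80$ and $3.26<\Omega_h<3.72$ at $g=1000$. Equation~(\ref{star}) places $\Omega_*$ in the narrower intervals from $2.28$ to $2.34$ and from $3.29$ to $3.37$, respectively. The second agrees with the value $3.3\pm0.1$ computed in Ref.~\cite{FJS}. At these couplings only the wider bounds are theorems about $\Omega_h$, because the constant in Eq.~(\ref{res2}) has not been evaluated and the exponent $1/160$ is far from optimal.

Two questions are left open. The function $\beta(S)$ is known here through its definition, its bounds and its limits, and a computation of $p(s)$ at intermediate $s$ would make Eq.~(\ref{star}) fully numerical. It would also be useful to extend the argument to a three-dimensional trap, which is the geometry of the experiment~\cite{Bret04}.

\end{document}
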